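\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\JJ}{\mathscr{J}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coef}{coef}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{headcor}[headthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
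\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\begin{document}

\title[The exact range of the Segre class criterion]{The exact range of the Segre class criterion\\ for integral dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cid-Ruiz proved that, on an equidimensional projective scheme, integral dependence of ideal sheaves is detected by Segre classes, and by their degrees with respect to an ample line bundle.

We find necessary and sufficient conditions for both criteria.
On a separated scheme of finite type over a field, Segre classes detect integral dependence if and only if no nonzero effective cycle is rationally trivial.
On a proper scheme without one-dimensional components, their degrees with respect to a line bundle do so if and only if the line bundle or its inverse is ample.
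The main step is a description of the classes that occur as the difference of the Segre classes of two nested subschemes.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Segre class} $s(Z,X)$ of a closed subscheme $Z\subseteq X$ can be computed on any proper birational model of $X$ (see \cite[\S 4.2]{Fu}).
Hence two closed subschemes $W\subseteq Z$ have the same Segre class when $\II_W$ is \emph{integral} over $\II_Z$.
Cid-Ruiz \cite[Theorem A]{CR} proved the converse for an equidimensional projective scheme $X$, and showed that it is enough to compare degrees with respect to an ample line bundle.
He also found a big and nef line bundle on a threefold for which this numerical criterion fails, and suggested that ampleness cannot be avoided.

Our main result determines the schemes and the line bundles for which these criteria hold.
Schemes are separated and of finite type over an arbitrary field $\kk$.
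If $X$ is not equidimensional, Segre classes are taken component by component (see \S\ref{ch_segre} and \S\ref{ch_nonequi}).

\begin{headthm}[Theorems \ref{thm_chow} and \ref{thm_ample}]
\label{thmA}
Let $X$ be a scheme and $S\subseteq X$ be a closed subset, for instance $S=X$.
Let $W\subseteq Z$ range over the closed subschemes of $X$ supported in $S$.
\begin{enumerate}[\rm (i)]
\item The following are equivalent:
\begin{enumerate}[\rm (a)]
\item Whenever $s(Z,X)=s(W,X)$ in $A_*(S)$, the ideal sheaf $\II_W$ is integral over $\II_Z$.
\item No nonzero effective cycle on $S$ is rationally equivalent to zero on $S$.
\end{enumerate}
\item Suppose that $S$ is proper over $\kk$ and contains no one-dimensional irreducible component of $X$.
For a line bundle $\LL$ on $S$, the following are equivalent:
\begin{enumerate}[\rm (a)]
\item Whenever $\deg_\LL(s_j(Z,X))=\deg_\LL(s_j(W,X))$ for all $j$, the ideal sheaf $\II_W$ is integral over $\II_Z$.
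\item $\LL$ or $\LL^{-1}$ is ample.
\end{enumerate}
\end{enumerate}
\end{headthm}

The implications (b) $\Rightarrow$ (a) remove the hypotheses on the ambient scheme from \cite[Theorem A]{CR}: it suffices that $Z$ be projective.
They also give a criterion on every normal proper surface, even one with no nontrivial line bundle.
The implications (a) $\Rightarrow$ (b) are the harder ones.
They show that the numerical criterion fails for \emph{every} big and nef line bundle on a projective variety that is not ample, and that the criterion in the Chow group can fail on a smooth proper variety.
On Hironaka's nonprojective threefolds, the validity of the latter depends on whether certain points of two Jacobians are torsion (Example \ref{ex_hironaka}).
One-dimensional components are a true exception in (ii), and we settle the case of curves in Remark \ref{rem_curves}.

For a single pair $W\subseteq Z$ we can say more.
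Let $N(Z,W)\subseteq Z$ be the \emph{non-integral locus}, the closed set of points at which $\II_W$ is not integral over $\II_Z$.
Ampleness is only needed along this locus, and Segre classes compute its dimension.

\begin{headthm}[Theorem \ref{thm_dim}]
\label{thmB}
Let $X$ be a scheme and $W\subseteq Z$ be closed subschemes with $Z$ proper over $\kk$.
Let $\LL$ be a line bundle on $Z$ that is ample on $N(Z,W)$.
For each $q\ge 0$, the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $\II_W$ is integral over $\II_Z$ outside a closed subset of dimension less than $q$.
\item $s_j(Z,X)=s_j(W,X)$ in $A_j(Z)$ for all $j\ge q$.
\item $\deg_\LL(s_j(Z,X))\le\deg_\LL(s_j(W,X))$ for all $j\ge q$.
\end{enumerate}
\end{headthm}

To prove these results, we lift $s(Z,X)-s(W,X)$ to a \emph{defect class} $\delta(Z,W)\in A_*(N(Z,W))$.
Call a class on a scheme $T$ \emph{positive} if every irreducible component of $T$ appears in it with a positive coefficient.
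Defect classes are positive, which gives Theorem \ref{thmB}.
The central point of the paper is that they satisfy essentially no other constraint.

\begin{headthm}[Corollary \ref{cor_real}]
\label{thmC}
Let $T$ be a nowhere dense closed subset of a scheme $X$, and let $\alpha\in A_*(T)$.
The following are equivalent:
\begin{enumerate}[\rm (a)]
\item $\alpha$ is positive.
\item There are closed subschemes $W\subseteq Z$ of $X$ and an integer $n\ge1$ with $N(Z,W)=T$ and $\delta(Z,W)=n\alpha$.
\end{enumerate}
If $X$ is regular at every point of $T$, then one can take $n=1$.
\end{headthm}

We construct $Z$ and $W$ by correcting the coefficient of one subvariety $V\subset T$ at a time.
Thickening $W$ along $V$, while staying inside $Z$, lowers this coefficient by an amount that is arbitrarily large but that we do not control.
Thickening $Z$ along $V$ raises it, and Lemma \ref{lem_Z} provides thickenings for which the increase is known exactly.

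As a further application, we refine the criterion \cite[Corollary B]{CR} for Aluffi's Segre zeta function.

\begin{headcor}[Corollary \ref{cor_zeta}]
\label{corD}
Let $I\subseteq J$ be homogeneous ideals in $\kk[x_0,\ldots,x_n]$ with $J$ not integral over $I$.
Then $\zeta_I(t)-\zeta_J(t)$ has order equal to the height of $\overline{I}:J$, and its first nonzero coefficient is positive.
\end{headcor}

The closest earlier result is the theorem of Cid-Ruiz, whose proof uses Vogel cycles and estimates for cohomology; we do not use it.
Its local predecessors are Rees' multiplicity theorem \cite{Re1} and the extensions to arbitrary ideals by Gaffney and Gassler \cite{GG} and by Polini, Trung, Ulrich and Validashti \cite{PTUV}.
See also \cite{Ga} for ideals that are not nested and \cite{Mod} for modules.
Several of our tools have precedents:
\begin{itemize}
\item[--] The positivity of the defect class is a geometric form of the known fact that the multiplicity of a pair of ideals detects reductions, due to Rees \cite{Re2} and to Kleiman and Thorup \cite{KT}.
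The formula defining this class has the shape of the residual formula \cite[Proposition 9.2]{Fu}.
Aluffi \cite{Al1} used residual schemes to compare the Segre classes of nested subschemes in high dimensions.
\item[--] The term non-integral locus comes from Cid-Ruiz and Cutkosky \cite{CRC}.
In a local result similar in spirit to Theorem \ref{thmB}, they identify a specific Segre number that increases under specialization.
\item[--] The divisibility conditions in Section \ref{sect_real} are modeled on the invariant $\gamma$ of a local ring introduced by Gabber, Liu and Lorenzini \cite{GLL}.
\end{itemize}

\medskip
\noindent\textbf{Outline.}
Section \ref{sect_prelim} fixes conventions and states the results that we quote.
Section \ref{sect_defect} introduces defect classes and proves Theorem \ref{thmB}.
We prove Theorem \ref{thmC} in Section \ref{sect_real} and deduce Theorem \ref{thmA} in Section \ref{sect_main}, where we also give examples.
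Corollary \ref{corD} is proved in Section \ref{sect_zeta}.

\section{Preliminaries and Notation}
\label{sect_prelim}

Here we collect what we need from intersection theory \cite{Fu} and from the theory of integral closure \cite{SH}.

\begin{chunk}
A variety is an integral scheme, subvarieties are closed, and closed subsets carry the reduced structure.
We set $\dim(\varnothing)=-1$.
The irreducible components of a scheme $X$ are denoted by $X_1,\ldots,X_r$, and its fundamental cycle by $[X]=\sum m_i[X_i]$.
A closed subset is nowhere dense when it contains no $X_i$.
We omit pushforwards along closed immersions from the notation.
\end{chunk}

\begin{chunk}
\label{ch_div}
A Cartier divisor $D$ on a variety has a support $|D|$, a Weil divisor $[D]$, and an intersection class $D\cdot\alpha\in A_*(|D|\cap|\alpha|)$ with each cycle $\alpha$.
In an expression such as $[D]/(1+E)$, the letter $E$ stands for the nilpotent operator $c_1(\OO(E))\smallfrown-$ on $A_*(|D|)$.
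Besides the projection formula, we use the equality
$$
D\cdot[D']\;=\;D'\cdot[D]\;\in\; A_*(|D|\cap|D'|),
$$
and the fact that, for effective $D$, the map $\alpha\mapsto D\cdot\alpha$ respects rational equivalence and commutes with first Chern classes \cite[Theorem 2.4, Proposition 2.6]{Fu}.
\end{chunk}

\begin{chunk}
\label{ch_segre}
Let $X$ be a variety.
A \emph{model} for finitely many closed subschemes different from $X$ is a proper birational morphism $\pi:Y\to X$, with $Y$ a normal variety, under which their preimages are effective Cartier divisors.
The normalized blow-up of the product of their ideal sheaves is a model, and any two models are dominated by a third.
We have $s(X,X)=[X]$ and, if $\pi$ is a model for $Z\ne X$ with $E=\pi^{-1}(Z)$,
\begin{equation}
\label{eq_segre}
s(Z,X)\;=\;\pi_*\left(\frac{[E]}{1+E}\right)\;\in\;A_*(Z)
\end{equation}
\cite[\S 4.2]{Fu}.
For an arbitrary scheme $X$ we put
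\begin{equation}
\label{eq_additive}
s(Z,X)\;:=\;\sum_{i=1}^r m_i\,s(Z\cap X_i,X_i)\;\in\;A_*(Z).
\end{equation}
This is the usual Segre class when $X$ is equidimensional \cite[Lemma 4.2]{Fu}.
Its component of \emph{dimension} $j$ is denoted by $s_j(Z,X)$.
\end{chunk}

\begin{chunk}
\label{ch_nonequi}
Without equidimensionality, the Segre class of the normal cone is not an invariant of the integral closure, which is why we use \eqref{eq_additive}.
For example, in $\kk[x,y,z]/(xz,yz)$ the ideal $(x,y,z)$ is integral over $(x+z,y)$.
The normal cone of the first ideal is the union of a plane and a line, and its Segre class has degree $2$.
That of the second is irreducible, and its Segre class has degree $1$.
\end{chunk}

\begin{chunk}
\label{ch_coef}
Let $V$ be an irreducible component of a scheme $T$.
The coefficient of $[V]$ in a cycle on $T$ depends only on its class $\alpha\in A_*(T)$.
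We denote it by $\coef_V(\alpha)$ and call it a \emph{leading coefficient} of $\alpha$.
It can be computed on any open neighborhood of the generic point of $V$.
A class is \emph{positive} if all its leading coefficients are positive.
A sum of positive classes on closed subsets $T_1,\ldots,T_e$ is positive on $T_1\cup\cdots\cup T_e$, because a component of the union is a component of each $T_i$ that contains it.
\end{chunk}

\begin{chunk}
\label{ch_int}
Let $I\subseteq J$ be ideals in a Noetherian ring.
Then $J$ is integral over $I$, that is, $J\subseteq\overline I$, if and only if $IJ^n=J^{n+1}$ for $n\gg0$.
Membership in $\overline I$ can be tested modulo the minimal primes.
In a domain, $f\in\overline I$ if and only if $v(f)\ge v(I)$ for every discrete valuation $v$ of the fraction field centered at a maximal ideal.
See \cite[Corollary 1.2.5, Proposition 1.1.5, Theorem 6.8.3]{SH}.

A \emph{pair} $(Z,W)$ in $X$ consists of closed subschemes $W\subseteq Z$ of $X$.
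It is \emph{supported in} a closed subset if $Z$ is.
Its non-integral locus $N(Z,W)$ is the support of $\II_W^{n+1}/\II_Z\II_W^n$ for $n\gg0$.
So this locus is closed, commutes with flat pullback, and is the union of the loci $N(Z\cap X_i,W\cap X_i)$ computed in the $X_i$.
\end{chunk}

\begin{chunk}
\label{ch_nakai}
Let $\LL$ be a line bundle on a proper scheme $S$.
For $\alpha\in A_j(S)$ we write $\deg_\LL(\alpha)=\int c_1(\LL)^j\smallfrown\alpha$.
If $\deg_\LL[C]\ge0$ for all curves $C\subseteq S$, then $\deg_\LL[V]\ge0$ for all subvarieties $V\subseteq S$ (Kleiman's theorem).
The line bundle $\LL$ is ample if and only if $\deg_\LL[V]>0$ for all subvarieties $V\subseteq S$ (the Nakai--Moishezon criterion).
See \cite[Chapter III]{Kl}; both statements reduce to an algebraically closed field by base change.
\end{chunk}

\begin{chunk}
\label{ch_approx}
Distinct prime divisors of a normal variety define inequivalent discrete valuations.
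By the approximation theorem for valuations, every line bundle on such a variety has a rational section with prescribed orders along finitely many given prime divisors.
\end{chunk}

\section{Defect classes and the non-integral locus}
\label{sect_defect}

In this section we localize the difference of two Segre classes and prove Theorem \ref{thmB}.

Let $X$ be a variety and $(Z,W)$ be a pair with $Z\neq X$.
Choose a model $\pi:Y\to X$ and put
$$
E=\pi^{-1}(Z),\qquad F=\pi^{-1}(W),\qquad D=E-F.
$$
Then $D$ is effective and $\pi(|D|)=N(Z,W)$.
Indeed, let $U\subseteq X$ be an affine open subset.
If $\II_Z\II_W^n=\II_W^{n+1}$ on $U$, then $E=F$ over $U$.
Conversely, suppose that $E=F$ over $U$.
Every valuation centered on $U$ has a center on $\pi^{-1}(U)$, and so takes the same value on both ideals.
Hence $U\cap N(Z,W)=\varnothing$ by \S\ref{ch_int}.

\begin{definition}
In this situation, the \emph{defect class} of $(Z,W)$ is
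\begin{equation}
\label{eq_defect}
\delta(Z,W)\;:=\;\pi_*\left(\frac{[D]}{(1+E)(1+F)}\right)\;\in\;A_*(N(Z,W)).
\end{equation}
By the projection formula, it is independent of the model.
If $Z=X$, then $N(X,W)=X$ unless $W=X$, and we put $\delta(X,W):=[X]-s(W,X)$.
For a pair in an arbitrary scheme $X$, we put
$$
\delta(Z,W)\;:=\;\sum_{i=1}^r m_i\,\delta(Z\cap X_i,W\cap X_i)\;\in\;A_*(N(Z,W)),
$$
where the $i$-th term is computed in $X_i$.
\end{definition}

Defect classes commute with restriction to open subsets, and $\delta(Z,\varnothing)=s(Z,X)$.

\begin{lemma}
\label{lem_add}
Let $W\subseteq Z\subseteq Z'$ be closed subschemes of a scheme $X$.
\begin{enumerate}[\rm (i)]
\item $\delta(Z,W)=s(Z,X)-s(W,X)$ in $A_*(Z)$.
\item $\delta(Z',W)=\delta(Z',Z)+\delta(Z,W)$ in the Chow group of $N(Z',W)=N(Z',Z)\cup N(Z,W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equality of loci holds because $\overline{\II_{Z'}}\subseteq\overline{\II_Z}\subseteq\overline{\II_W}$.
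For the rest, we may assume that $X$ is a variety.
Suppose that $Z'\ne X$.
On a common model, let $F\le E\le E'$ be the preimages of $W$, $Z$, $Z'$, and put $D=E-F$ and $D'=E'-E$.
Since $D\cdot[D']=D'\cdot[D]$, we have
$$
(1+E)\big([D']+[D]\big)\;=\;(1+F)[D']+(1+E')[D]\;\in\;A_*(|D|\cup|D'|).
$$
Dividing by $(1+E')(1+E)(1+F)$ and pushing forward gives (ii).
Applied to $\varnothing\subseteq W\subseteq Z$, this proves (i) for $Z\ne X$, and for $Z=X$ part (i) is the definition.
It remains to prove (ii) for $Z'=X$.
If $W=X$, all terms vanish.
Otherwise $N(Z',W)=X$, and (ii) follows from (i).
\end{proof}

\begin{proposition}[cf.\ \cite{Re2,KT}]
\label{prop_pos}
For every pair $(Z,W)$ in a scheme $X$, the class $\delta(Z,W)$ is positive on $N(Z,W)$.
\end{proposition}
\begin{proof}
By \S\ref{ch_coef}, we may assume that $X$ is a variety.
The case $Z=X$ is clear, so let $Z\ne X$, and take for $\pi$ the normalized blow-up of $\II_Z\II_W$.
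Let $V$ be a component of $N(Z,W)=\pi(|D|)$, with generic point $\xi$ and codimension $c$ in $X$.
Write $[D]=\sum n_G[G]$ with $n_G>0$.
At least one $G$ maps onto $V$, and the images of the others do not contain $\xi$.
If $\pi(G)=V$, then the fiber $G_\xi$ is a projective variety of dimension $c-1$ over $\kk(V)$.
Restricting \eqref{eq_defect} to the fiber over $\xi$, we get
$$
\coef_V(\delta(Z,W))\;=\;\sum_{\pi(G)=V}n_G\sum_{a+b=c-1}\int_{G_\xi}(-E)^a(-F)^b.
$$
The line bundles $\OO_Y(-E)$ and $\OO_Y(-F)$ are globally generated on $G_\xi$, so each integral is nonnegative.
Their tensor product is ample on $G_\xi$, so $\int_{G_\xi}(-E-F)^{c-1}>0$.
Thus at least one of the integrals is positive.
\end{proof}

The case $S=X$, $q=0$ of the next theorem contains \cite[Theorem A]{CR}.

\begin{theorem}
\label{thm_dim}
Let $X$ be a scheme, $S\subseteq X$ be a closed subset that is proper over $\kk$, and $(Z,W)$ be a pair supported in $S$.
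Let $\LL$ be a line bundle on $S$ that is ample on $N(Z,W)$.
For each $q\ge0$, the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $\dim(N(Z,W))<q$.
\item $s_j(Z,X)=s_j(W,X)$ in $A_j(Z)$ for all $j\ge q$.
\item $s_j(Z,X)=s_j(W,X)$ in $A_j(S)$ for all $j\ge q$.
\item $\deg_\LL(s_j(Z,X))=\deg_\LL(s_j(W,X))$ for all $j\ge q$.
\item $\deg_\LL(s_j(Z,X))\le\deg_\LL(s_j(W,X))$ for all $j\ge q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{lem_add}(i) gives (a) $\Rightarrow$ (b), and (b) $\Rightarrow$ (c) $\Rightarrow$ (d) $\Rightarrow$ (e) are immediate.
Suppose that $j:=\dim(N(Z,W))\ge q$.
By Lemma \ref{lem_add}(i) and Proposition \ref{prop_pos}, the class $s_j(Z,X)-s_j(W,X)$ is a combination with positive coefficients of the $j$-dimensional components of $N(Z,W)$.
Its $\LL$-degree is positive, so (e) fails.
\end{proof}

The containment $W\subseteq Z$ can be removed as follows.

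\begin{corollary}
Let $X$ be a scheme, $S\subseteq X$ be a closed subset that is proper over $\kk$, and $\LL$ be an ample line bundle on $S$.
Two closed subschemes $Z_1,Z_2$ supported in $S$ satisfy $\overline{\II_{Z_1}}=\overline{\II_{Z_2}}$ if and only if
$$
\deg_\LL(s_j(Z_1,X))+\deg_\LL(s_j(Z_2,X))\;=\;2\deg_\LL(s_j(Z_1\cap Z_2,X))\quad\text{for all } j.
$$
\end{corollary}
\begin{proof}
Let $W=Z_1\cap Z_2$.
The integral closures agree exactly when $T=N(Z_1,W)\cup N(Z_2,W)$ is empty.
The class $\delta(Z_1,W)+\delta(Z_2,W)$ is positive on $T$, so all its $\LL$-degrees vanish exactly when $T$ is empty.
\end{proof}

\section{Realization of defect classes}
\label{sect_real}

This section proves Theorem \ref{thmC}, in a form that keeps track of divisibility at the singular points of $X$.
We work with the following data.

\begin{setup}
\label{setup_real}
Let $X$ be a scheme and $Z_0\subset X$ be a nowhere dense closed subscheme.
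Let $U$ be the dense open set of points outside $Z_0$ at which $X_{\rm red}$ is regular.
A subvariety $\Gamma$ that meets $U$ lies in a unique component $X_i$, and we write $m(\Gamma):=m_i$.
\end{setup}

\begin{definition}
Let $V\subseteq Z_0$ be a subvariety.
A \emph{test variety} for $V$ is a subvariety $\Gamma\supset V$ of dimension $\dim(V)+1$ that meets $U$.
Let $\gamma(V)\ge0$ generate the subgroup of $\ZZ$ spanned by the numbers $m(\Gamma)\ord_V(f)$, where $\Gamma$ is a test variety and $f\in\kk(\Gamma)^*$.
A cycle $\sum n_V[V]$ on $Z_0$ is \emph{admissible} if $\gamma(V)$ divides $n_V$ for every $V$.
\end{definition}

Let $(R,\mm)$ be the local ring $\OO_{X,V}$.
Given distinct test varieties $\Gamma_1,\ldots,\Gamma_e$ for $V$, let $\mm^\circ$ be the set of elements of $\mm$ that vanish identically on none of them, and put
$$
\lambda_V(x)\;:=\;\sum_{j=1}^e m(\Gamma_j)\ord_V\big(x|_{\Gamma_j}\big)\qquad\text{for } x\in\mm^\circ.
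$$
For $e\ge1$ this is a positive multiple of $\gamma(V)$, and $\lambda_V(xy)=\lambda_V(x)+\lambda_V(y)$.

\begin{lemma}
\label{lem_test}
We have $\gamma(V)>0$, and $\Gamma_1,\ldots,\Gamma_e$ can be chosen so that the following hold:
\begin{enumerate}[\rm (i)]
\item For every $n\ge1$, the set $\lambda_V(\mm^\circ\cap\mm^n)$ contains all sufficiently large multiples of $\gamma(V)$.
\item If $R$ is regular, then $\gamma(V)=1$ and $\lambda_V(\mm^\circ)=\ZZ_{>0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G\supset V$ be a subvariety that meets $U$, with $\dim(G)\ge\dim(V)+2$.
The ring $\OO_{G,V}$ has infinitely many primes of height one, and only finitely many prime divisors of $G$ miss $U$.
So some prime divisor of $G$ contains $V$ and meets $U$.
Starting from a component of $X$ and repeating, we reach a test variety.
Hence $\gamma(V)>0$.

If $\OO_{G,V}$ is regular, with regular parameters $x_1,x_2,\ldots$, then the primes $(x_1+x_2^a)$ for $a\ge1$ are distinct and have regular quotients.
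So, if $R$ is regular, the same procedure gives a test variety $\Gamma_1$ such that $\OO_{\Gamma_1,V}$ is a discrete valuation ring.
Since $m(\Gamma_1)=1$ in this case, the choice $e=1$ satisfies (i) and (ii).

In general, write $\gamma(V)=\sum_{j=1}^e m(\Gamma_j)\ord_V(f_j)$ with distinct test varieties $\Gamma_j$.
The local ring of $\bigcup\Gamma_j$ along $V$ has total ring of fractions $\prod\kk(\Gamma_j)$, so $(f_j)_j=y/z$ with $y,z\in R$ nonzero on each $\Gamma_j$.
The set $\mm^\circ$ is nonempty by prime avoidance.
After multiplying $y$ and $z$ by the $n$-th power of one of its elements, we have $y,z\in\mm^\circ\cap\mm^n$ and $\lambda_V(y)-\lambda_V(z)=\gamma(V)$.
Thus the numbers $\lambda_V(y^az^b)$, with $a,b\ge0$ not both zero, include all large multiples of $\gamma(V)$.
\end{proof}

For each $V$ we fix such test varieties, and we put $\Lambda(V):=\lambda_V(\mm^\circ)$.
This set is closed under addition and contains all but finitely many positive multiples of $\gamma(V)$.

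\begin{lemma}
\label{lem_adm}
If $(Z,W)$ is a pair supported in $Z_0$, then $\delta(Z,W)$ is represented by an admissible cycle on $N(Z,W)$.
\end{lemma}
\begin{proof}
We treat the term of one component $X_i$.
Let $\pi:Y\to X_i$ be the normalized blow-up of $\II_Z\II_W\OO_{X_i}$, with $E,F,D$ as in \eqref{eq_defect}.
It is an isomorphism over $U\cap X_i$.
Call a subvariety $G\subseteq Y$ \emph{good} if it meets $\pi^{-1}(U)$, and let $\nu:\widetilde G\to G$ be its normalization.
If $G$ is good, only finitely many prime divisors of $\widetilde G$ miss the preimage of $U$.
By \S\ref{ch_approx}, the pullback of any line bundle $\mathscr M$ on $Y$ has a rational section of order zero along all of them.
So $c_1(\mathscr M)\smallfrown[G]$ is an integer combination of classes of good subvarieties.
By iteration, so is $[Y]/((1+E)(1+F))$.

No good subvariety lies in $|D|$.
Intersecting with $D$, we see that $[D]/((1+E)(1+F))\in A_*(|D|)$ is an integer combination of classes $\nu_*[H]$, where $G$ is good and $H\subset\widetilde G$ is a component of $\nu^*D$.

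Let $V=\pi(\nu(H))$.
If $\dim(V)<\dim(H)$, then $H$ contributes nothing.
Otherwise it contributes a multiple of $m_i\,[\kk(H):\kk(V)]\,[V]$ to $\delta(Z,W)$.
In that case $\Gamma=\pi(G)$ is a test variety for $V$ with $m(\Gamma)=m_i$, and $\widetilde G\to\Gamma$ is proper and birational.
Choose $f\in\kk(\Gamma)^*$ of order one along $H$ and of order zero along the finitely many other prime divisors of $\widetilde G$ that map onto $V$.
Then $\ord_V(f)=[\kk(H):\kk(V)]$ by \cite[Proposition 1.4(b)]{Fu}.
Hence $\gamma(V)$ divides $m_i\,[\kk(H):\kk(V)]$.
\end{proof}

We now describe the two thickenings.
Let $V\subseteq Z_0$ be a subvariety, let $\sB\subset\OO_X$ be the ideal sheaf of the union of its fixed test varieties, and let $\bb\subset R=\OO_{X,V}$ be the stalk of $\sB$.
For $x\in\mm^\circ$, the ideal $(\bb,x)$ is $\mm$-primary.
Let $\sQ_x$ be the ideal sheaf of the scheme-theoretic image of $\Spec(R/(\bb,x))\to X$.
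Its zero set is $V$, and its stalk along $V$ is $(\bb,x)$.
For a closed subscheme $Z$, let $Z_x\supseteq Z$ be the subscheme defined by $\II_Z\sQ_x$.
Since $N(Z_x,Z)\subseteq V$, we may view $\delta(Z_x,Z)$ in $A_*(V)$.

\begin{lemma}[Thickening $Z$]
\label{lem_Z}
Let $Z$ be a closed subscheme supported in $Z_0$, and let $V\subseteq Z_0$ be a subvariety.
There are $n\ge1$ and $c\in\gamma(V)\ZZ$ such that
$$
\coef_V(\delta(Z_x,Z))\;=\;c+\lambda_V(x)\qquad\text{for all } x\in\mm^\circ\cap\mm^n.
$$
\end{lemma}
\begin{proof}
Once the formula holds for some integer $c$, Lemma \ref{lem_adm} shows that $\gamma(V)$ divides $c$.
We compute the contribution of each component $X_i\supset V$, and we are free to shrink $X$ around the generic point of $V$.
If $X_i$ contains no $\Gamma_j$, then $\bb\OO_{X_i,V}$ is primary to the maximal ideal.
For large $n$ it contains the image of $\mm^n$, and the contribution does not depend on $x$.

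So we replace $X$ by a component that contains some $\Gamma_j$, replace $\sB$ by its image, and keep only the $\Gamma_j$ lying in this component.
Now $X$ is a variety.
After shrinking, the zero set of $\sB$ is $\bigcup\Gamma_j$, and $\sB$ generates the maximal ideal of each regular local ring $\OO_{X,\Gamma_j}$.
We must show that
\begin{equation}
\label{eq_goal}
\coef_V(\delta(Z_x,Z))-\sum_j\ord_V\big(x|_{\Gamma_j}\big)
\end{equation}
is independent of $x\in\mm^\circ\cap\mm^n$ for large $n$.
If $\sB=0$, then $X$ is the only $\Gamma_j$ and $\sQ_x=(x)$ near the generic point of $V$.
In this case \eqref{eq_goal} is zero by \eqref{eq_defect}.

Assume that $\sB\ne0$.
Fix a model $\pi:Y\to X$ with $\II_Z\OO_Y=\OO_Y(-E)$ and $\sB\OO_Y=\OO_Y(-A)$.
After shrinking, the image of each component of $A$ contains $V$, and so it is $V$ or some $\Gamma_j$.
Write $[A]=A_0+A_1$, where $A_0$ collects the components with image $V$.
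Let $n\ge1$ be at least as large as every coefficient of $A_0$.

Let $x\in\mm^\circ\cap\mm^n$.
Shrink $X$ again so that $x$ is a regular function and $\sQ_x=\sB+(x)$, and let $B$ be the principal divisor of $x$.
Let $\rho:Y'\to Y$ be a model with $\sQ_x\OO_{Y'}=\OO_{Y'}(-M)$.
We denote Cartier divisors and their pullbacks by the same letters.
The coefficient of a prime divisor $G\subset Y$ in $\rho_*[M]$ is $\min\{\ord_G(A),\ord_G(x)\}$.
We have $\ord_G(x)\ge n$ for $G$ in $A_0$, and $\ord_G(x)=0$ for $G$ in $A_1$.
Therefore, with $P:=A-M$,
\begin{equation}
\label{eq_push}
\rho_*[M]=A_0\qquad\text{and}\qquad\rho_*[P]=A_1.
\end{equation}

Since $\OO_{Y'}(-M)=\OO_{Y'}(-A)+\OO_{Y'}(-B)$, the divisors $P$ and $B-M$ are effective and disjoint.
Thus $M=B$ in a neighborhood of $|P|$.
It follows that $P\cdot[M]=M\cdot[P]=B\cdot[P]$ in $A_*(|M|\cap|P|)$, and that $\OO_{Y'}(M)$ is trivial on $|P|$.
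From the identity of operators
$$
\frac1{1+E+M}\;=\;\frac1{1+E+A}+\frac{P}{(1+E+A)(1+E+M)}
$$
we then obtain, in $A_*(|M|)$,
$$
\frac{[M]}{(1+E)(1+E+M)}\;=\;\frac{[M]}{(1+E)(1+E+A)}+\frac{B\cdot[P]}{(1+E)^2(1+E+A)}.
$$
The left side pushes forward to $\delta(Z_x,Z)$, and all the operators on the right side come from $Y$.
By \eqref{eq_push} and \S\ref{ch_div}, we get in $A_*(V)$
$$
\delta(Z_x,Z)\;=\;\pi_*\left(\frac{A_0}{(1+E)(1+E+A)}\right)+B\cdot\beta,
\qquad
\beta:=\pi_*\left(\frac{A_1}{(1+E)^2(1+E+A)}\right),
$$
where $\beta$ is a class on $\bigcup\Gamma_j$.
The coefficient of $[V]$ in the first summand does not depend on $x$.
Over $U$ we have $E=0$ and $A_1=[A]$, so there $\beta$ is the Segre class of the subscheme defined by $\sB$.
Hence $\coef_{\Gamma_j}(\beta)$ is the multiplicity of the regular local ring $\OO_{X,\Gamma_j}$, which is one \cite[\S 4.3]{Fu}.
So $\coef_V(B\cdot\beta)=\sum_j\ord_V(x|_{\Gamma_j})$, and \eqref{eq_goal} is independent of $x$.
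\end{proof}

\begin{lemma}[Thickening $W$]
\label{lem_W}
Let $(Z,W)$ be a pair supported in $Z_0$.
Let $V$ be a subvariety of $T=N(Z,W)$ that is not an irreducible component of $T$.
Define $W\subseteq W_a\subseteq Z$ by $\II_{W_a}=\II_Z+\II_V^a\II_W$.
Then $N(Z,W_a)=T$, $N(W_a,W)\subseteq V$, and $\coef_V(\delta(W_a,W))\to\infty$ as $a\to\infty$.
\end{lemma}
\begin{proof}
The subschemes $W_a$ and $W$ agree outside $V$.
This gives the first two assertions, because $T\setminus V$ is dense in $T$ and $N(Z,W_a)$ is closed in $T$.

Put $t_a=\coef_V(\delta(W_a,W))$.
By Lemma \ref{lem_add}(ii) and Proposition \ref{prop_pos}, we have $t_{a+1}\ge t_a$, with equality only if $V\not\subseteq N(W_{a+1},W_a)$.
Suppose that $t_a$ is constant for $a\ge b$.
Let $I\subseteq J$ be the stalks of $\II_Z\subseteq\II_W$ in $R=\OO_{X,V}$.
Then $\mm^bJ\subseteq\overline{I+\mm^aJ}$ for all $a\ge b$.
Let $v$ be a discrete valuation centered at $\mm$ on the quotient of $R$ by a minimal prime.
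We get $v(\mm^bJ)\ge\min\{v(I),a\}$ for all $a\ge b$, so $v(\mm^bJ)\ge v(I)$.
Hence $\mm^bJ\subseteq\overline I$ by \S\ref{ch_int}, and $J$ is integral over $I$ at every nonmaximal prime of $R$.
This is impossible, since some component of $T$ strictly contains $V$.
\end{proof}

Combining the two thickenings gives the main result of this section.

\begin{theorem}
\label{thm_real}
Assume Setup \ref{setup_real}.
Let $T\subseteq Z_0$ be a closed subset, and let $\alpha=\sum n_V[V]$ be an admissible cycle on $T$ with $n_V\in\Lambda(V)$ for every irreducible component $V$ of $T$.
Then there is a pair $(Z,W)$ such that
\begin{equation}
\label{eq_conditions}
Z_0\subseteq W\subseteq Z,\qquad Z=W=Z_0\text{ on }X\setminus T,\qquad N(Z,W)=T,
\end{equation}
and $\delta(Z,W)=\alpha$ in $A_*(T)$.
\end{theorem}
\begin{proof}
\emph{Step 1: the leading coefficients.}
For each component $V$ of $T$, apply Lemma \ref{lem_Z} to $Z_0$ and $V$, and choose $x_V\in\mm^\circ\cap\mm^n$.
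Choose also $y_V\in\mm^\circ$ with $\lambda_V(y_V)=n_V$.
Define a pair by
$$
\II_Z=\II_{Z_0}\prod_V\sQ_{x_Vy_V}\;\subseteq\;\II_W=\II_{Z_0}\prod_V\sQ_{x_V}.
$$
Near the generic point of $V$, the factors indexed by the other components are trivial.
So Lemmas \ref{lem_add}(ii) and \ref{lem_Z} give
$$
\coef_V(\delta(Z,W))\;=\;\lambda_V(x_Vy_V)-\lambda_V(x_V)\;=\;n_V\;>\;0.
$$
In particular $V\subseteq N(Z,W)$, and \eqref{eq_conditions} holds.
By Lemma \ref{lem_adm}, the class $\alpha-\delta(Z,W)$ is represented by an admissible cycle $\epsilon$ on $T$ in which no component of $T$ appears.

\emph{Step 2: the lower terms.}
Suppose that we have a pair satisfying \eqref{eq_conditions} and such a cycle $\epsilon\ne0$.
Let $V$ be a subvariety of maximal dimension appearing in $\epsilon$, with coefficient $t\in\gamma(V)\ZZ$.
By Lemmas \ref{lem_test}(i) and \ref{lem_Z}, the numbers $\coef_V(\delta(Z_x,Z))$ include all large multiples of $\gamma(V)$.
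By Lemmas \ref{lem_adm} and \ref{lem_W}, the numbers $\coef_V(\delta(W_a,W))$ are multiples of $\gamma(V)$ that tend to infinity.
So we can choose $a$, and then $x$, with
\begin{equation}
\label{eq_cancel}
\coef_V(\delta(Z_x,Z))\;=\;t+\coef_V(\delta(W_a,W)).
\end{equation}
We have $W\subseteq W_a\subseteq Z\subseteq Z_x$.
By Lemmas \ref{lem_add}(ii) and \ref{lem_W}, the pair $(Z_x,W_a)$ satisfies \eqref{eq_conditions}, and
$$
\alpha-\delta(Z_x,W_a)\;=\;\epsilon+\delta(W_a,W)-\delta(Z_x,Z)\;\in\;A_*(T).
$$
The last two classes are represented by admissible cycles on $V$.
By \eqref{eq_cancel}, the right side is represented by an admissible cycle obtained from $\epsilon$ by deleting $t[V]$ and adding multiples of subvarieties strictly contained in $V$.
None of these is a component of $T$, so we can repeat the step with the new pair.
Each repetition removes one subvariety of maximal dimension and introduces only subvarieties of smaller dimension.
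After finitely many repetitions, $\epsilon=0$.
\end{proof}

\begin{corollary}
\label{cor_real}
Assume Setup \ref{setup_real}.
Let $T\subseteq Z_0$ be a closed subset and $\alpha\in A_*(T)$.
Then $\alpha$ is positive if and only if $n\alpha=\delta(Z,W)$ for some $n\ge1$ and some pair with $N(Z,W)=T$.
The pair can be chosen to satisfy \eqref{eq_conditions}.
If $X$ is regular at every point of $T$, one can take $n=1$.
\end{corollary}
\begin{proof}
One direction is Proposition \ref{prop_pos}.
If $\alpha$ is positive, represent it by a cycle, and let $n$ be a multiple of an element of $\Lambda(V)$ for each $V$ appearing in that cycle.
Then Theorem \ref{thm_real} applies to $n\alpha$.
In the regular case, $1\in\Lambda(V)$ for all $V\subseteq T$ by Lemma \ref{lem_test}(ii).
\end{proof}

\begin{remark}
A multiple may be needed when $X$ is singular.
On $\Spec(\mathbb R[x,y]/(x^2+y^2))$, whose normalization is $\mathbb A^1_{\mathbb C}$, every defect class at the origin is even.
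For singular $X$, Lemma \ref{lem_adm} and Theorem \ref{thm_real} determine the defect classes of the pairs satisfying \eqref{eq_conditions}, except for finitely many values of each leading coefficient, which we leave undecided.
\end{remark}

\begin{example}
Let $0\le q<d$, and let $a_0,\ldots,a_q$ be any integers with $a_q>0$.
Taking for $T$ a linear subspace $\PP^q\subset\PP^d$, we find a pair for which $s_j(Z,\PP^d)-s_j(W,\PP^d)$ has degree $a_j$ for $j\le q$ and vanishes for $j>q$.
In particular, none of the equalities in Theorem \ref{thm_dim}(d) can be omitted, even on projective space (for $j=d$, use the pair $(\PP^d,\varnothing)$).
\end{example}

\section{Segre classes, effective cycles, and ampleness}
\label{sect_main}

We now prove Theorem \ref{thmA}.

\begin{setup}
\label{setup_main}
Let $X$ be a scheme and $S\subseteq X$ be a closed subset.
The \emph{Chow criterion holds along $S$} if every pair supported in $S$ with $s(Z,X)=s(W,X)$ in $A_*(S)$ has $N(Z,W)=\varnothing$.
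If $S$ is proper over $\kk$ and $\LL$ is a line bundle on $S$, the \emph{$\LL$-criterion holds along $S$} if the same conclusion follows from the equalities $\deg_\LL(s_j(Z,X))=\deg_\LL(s_j(W,X))$ for all $j$.
\end{setup}

\begin{theorem}
\label{thm_chow}
Assume Setup \ref{setup_main}.
The Chow criterion holds along $S$ if and only if no nonzero effective cycle on $S$ is rationally equivalent to zero on $S$.
If it fails and $S$ is nowhere dense, then it fails for a pair in which both $Z$ and $W$ have support $S$.
\end{theorem}
\begin{proof}
Let $(Z,W)$ be a pair supported in $S$ with $j=\dim(N(Z,W))\ge0$.
By Lemma \ref{lem_add}(i) and Proposition \ref{prop_pos}, the class $s_j(Z,X)-s_j(W,X)$ is represented by a nonzero effective cycle.
So the condition is sufficient.

Conversely, let $\alpha$ be a nonzero effective cycle that is rationally trivial on $S$, and let $T$ be its support.
No component of $S$ appears in $\alpha$, by \S\ref{ch_coef}, so $T$ is nowhere dense in $X$.
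The class of $\alpha$ in $A_*(T)$ is positive.
Apply Corollary \ref{cor_real} with $Z_0=T$, or with $Z_0=S$ if $S$ is nowhere dense.
We get a pair with the same support as $Z_0$ such that $N(Z,W)=T\neq\varnothing$ and $s(Z,X)-s(W,X)=n\alpha=0$ in $A_*(S)$.
\end{proof}

For line bundles we must also realize the components of $X$, which Corollary \ref{cor_real} does not cover.

\begin{lemma}
\label{lem_comp}
Let $\varnothing\ne K\subseteq\{1,\ldots,r\}$ and $X_K=\bigcup_{i\in K}X_i$.
There is a pair $(Z,W)$ supported in $X_K$ with $N(Z,W)=X_K$ and $\delta(Z,W)=\sum_{i\in K}m_i[X_i]$.
\end{lemma}
\begin{proof}
Let $X'$ be the scheme-theoretic closure of $X\setminus X_K$, so that $[X']=\sum_{i\notin K}m_i[X_i]$.
Let $\sA$ and $\sB$ be the ideal sheaves of $X_K$ and $X'$ in $X$.
The subscheme $Z_0=X_K\cap X'$ is nowhere dense in $X'$.
Let $T$ be its support, which may be empty.
For $n\ge1$, consider the class
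$$
\beta_n\;:=\;\sum_{i\in K}m_i\,s\big(V(\sB^n)\cap X_i,\,X_i\big)\;=\;\sum_{i\in K}\;\sum_{j<\dim(X_i)}m_i\,n^{\dim(X_i)-j}\,s_j(X'\cap X_i,X_i)
$$
in $A_*(T)$, where the equality comes from \eqref{eq_segre}.
It is positive by Proposition \ref{prop_pos} and \S\ref{ch_coef}.
It is represented by a cycle whose coefficients are divisible by $n$ and whose subvarieties belong to a finite set independent of $n$.
So, for sufficiently divisible $n$, Theorem \ref{thm_real} applies on $X'$.
It gives $Z_0\subseteq W'\subseteq Z'\subseteq X'$, supported on $T$, whose defect class in $X'$ is $\beta_n$.

Let $\II'$ and $\JJ'$ be the ideal sheaves of $Z'$ and $W'$ in $X$, so that $\sB\subseteq\II'\subseteq\JJ'\subseteq\sA+\sB$.
Define a pair supported in $X_K$ by
$$
\II_Z=\II'\cap\sA\;\subseteq\;\II_W=(\JJ'\cap\sA)+\sB^n.
$$
The modular law gives $\II_Z+\sB=\II'$ and $\II_W+\sB=\JJ'$, so this pair restricts to $(Z',W')$ on $X'$.
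For $i\in K$, it restricts to $(X_i,\,V(\sB^n)\cap X_i)$ on $X_i$.
Hence $N(Z,W)=X_K$ and $\delta(Z,W)=\big(\sum_{i\in K}m_i[X_i]-\beta_n\big)+\beta_n$.
\end{proof}

\begin{theorem}
\label{thm_ample}
Assume Setup \ref{setup_main}.
Suppose that $S$ is proper over $\kk$ and contains no one-dimensional irreducible component of $X$.
Let $\LL$ be a line bundle on $S$.
The $\LL$-criterion holds along $S$ if and only if $\LL$ or $\LL^{-1}$ is ample.
\end{theorem}
\begin{proof}
Replacing $\LL$ by $\LL^{-1}$ multiplies degrees in dimension $j$ by $(-1)^j$, so it does not affect the criterion.
Thus sufficiency follows from Theorem \ref{thm_dim}.

Suppose that the $\LL$-criterion holds.
Let $\alpha$ be a nonzero effective cycle of pure dimension on $S$ whose support $T$ is nowhere dense in $X$.
By Corollary \ref{cor_real}, there is a pair supported in $T$ with $N(Z,W)=T$ and $s(Z,X)-s(W,X)=n\alpha$.
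Hence $\deg_\LL(\alpha)\ne0$.
In the same way, Lemma \ref{lem_comp} shows that $\deg_\LL[X_i]\ne0$ for each component $X_i\subseteq S$.
So no subvariety of $S$ has degree zero.

Every curve in $S$ is nowhere dense in $X$.
If two curves $C,C'\subseteq S$ had degrees $a>0$ and $-b<0$, then the cycle $b[C]+a[C']$ would contradict the previous paragraph.
After replacing $\LL$ by $\LL^{-1}$ if necessary, all curves in $S$ therefore have positive degree.
By Kleiman's theorem, all subvarieties of $S$ have nonnegative degree, and hence positive degree.
So $\LL$ is ample by the Nakai--Moishezon criterion (see \S\ref{ch_nakai}).
\end{proof}

\begin{remark}
\label{rem_curves}
Let $X$ be proper of pure dimension one.
The $\LL$-criterion holds along $X$ if and only if $\sum_{i\in K}m_i\deg_\LL[X_i]\ne0$ for every nonempty $K\subseteq\{1,\ldots,r\}$.
Necessity is Lemma \ref{lem_comp}.
For sufficiency, note that if $N(Z,W)\neq\varnothing$, then the top-dimensional part of $\delta(Z,W)$ is either some $\sum_{i\in K}m_i[X_i]$ or a nonzero effective zero-cycle.
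For irreducible $X$, the condition again says that $\LL$ or $\LL^{-1}$ is ample.
On a union of two lines, it also holds for a line bundle of degrees $1$ and $-2$.
\end{remark}

We close the section with three families of nonprojective varieties.

\begin{example}[Normal surfaces]
\label{ex_surface}
Let $X$ be a normal proper variety of dimension $d$.
A nonzero effective cycle of dimension $0$ or $d$ is not rationally trivial.
Neither is one of dimension $d-1$, since a nonzero rational function without poles is a unit in the field $H^0(X,\OO_X)$.
So the Chow criterion holds on every normal proper surface.
This includes Schr\"oer's surfaces with trivial Picard group \cite{Sc}.
\end{example}

\begin{example}[Toric varieties]
On a smooth complete complex toric variety $X$, the Chow criterion holds if and only if $X$ is projective.
Indeed, a divisor with positive degree on all of the finitely many invariant curves is ample \cite[Theorem 6.3.13]{CLS}.
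If there is no such divisor, then by convex duality some nonzero effective combination of these curves is numerically trivial.
Numerical and rational equivalence agree on $X$ \cite[\S 5.2]{Fu2}, so Theorem \ref{thm_chow} applies.
\end{example}

\begin{example}[Hironaka's threefolds]
\label{ex_hironaka}
Let $C,C'\subset\PP^3_{\mathbb C}$ be smooth irreducible curves that meet at exactly two points $p$ and $q$, with distinct tangent lines at both.
Over $\PP^3\setminus\{q\}$, blow up $C$ and then the strict transform of $C'$.
Over $\PP^3\setminus\{p\}$, use the opposite order.
The results glue to a smooth proper nonprojective threefold $X$ \cite[Appendix B, Example 3.4.1]{Ha}.
Let $G\to C$ and $G'\to C'$ be its exceptional surfaces.
Then:
\begin{enumerate}[\rm (i)]
\item If $p-q$ is torsion in both $\Pic(C)$ and $\Pic(C')$, there is a pair with $s(Z,X)=s(W,X)$ \emph{in $A_*(Z)$} such that $\II_W$ is not integral over $\II_Z$.
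\item Otherwise, the Chow criterion holds along $X$.
\end{enumerate}
A conic and a secant line give (i).
An elliptic quartic and the secant through two of its points with nontorsion difference give (ii).
\end{example}
\begin{proof}
Let $f_x$ and $f'_x$ be the cycles of the fibers of $G\to C$ and $G'\to C'$.
They are reduced and irreducible, except for $f_p=\ell+f'_p$ and $f'_q=\ell'+f_q$, where $\ell$ and $\ell'$ are irreducible curves.
Thus
$$
\ell+\ell'\;=\;(f_p-f_q)-(f'_p-f'_q).
$$
In case (i), a multiple of $\ell+\ell'$ is rationally trivial on $S=G\cup G'$.
The last assertion of Theorem \ref{thm_chow} gives the required pair.

For (ii), suppose that $\alpha$ is a nonzero effective cycle that is rationally trivial on $X$.
By Example \ref{ex_surface}, it is a one-cycle.
Its pushforward to $\PP^3$ is effective of degree zero, so its components are contracted curves.
The intersection numbers of $(G,G')$ with $f_x$ and $f'_x$ are $(-1,0)$ and $(0,-1)$, so those with $\ell$ and $\ell'$ are $(-1,1)$ and $(1,-1)$.
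Since $G+G'$ has degree zero on $\alpha$, we get $\alpha=a\ell+b\ell'$.
The class $G\cdot\alpha\in A_0(G)$ vanishes, and it pushes forward to $b[q]-a[p]\in A_0(C)$.
Hence $a=b>0$, and $p-q$ is torsion on $C$.
By symmetry it is torsion on $C'$.
So no such $\alpha$ exists in case (ii), and Theorem \ref{thm_chow} applies.
\end{proof}

\section{Segre zeta functions and the non-integral locus}
\label{sect_zeta}

Let $I\subseteq\kk[x_0,\ldots,x_n]$ be a homogeneous ideal.
For $d\ge n$, let $Z^d\subseteq\PP^d$ be the subscheme defined by the extension of $I$ to $\kk[x_0,\ldots,x_d]$.
Aluffi \cite{Al2} showed that, for $i\le d$, the degree $a_i$ of $s_{d-i}(Z^d,\PP^d)$ does not depend on $d$, and defined the \emph{Segre zeta function} $\zeta_I(t)=\sum_{i\ge0}a_it^i$.
By \cite[Corollary B]{CR}, this series changes when $I$ is replaced by a larger ideal that is not integral over it.
We locate the first change and determine its sign.

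\begin{corollary}
\label{cor_zeta}
Let $J\supseteq I$ be a homogeneous ideal that is not integral over $I$, and let $h$ be the height of $\overline I:J$.
Then $\zeta_I(t)-\zeta_J(t)=a\,t^h+(\text{terms of higher degree})$ with $a>0$.
\end{corollary}
\begin{proof}
Integral closure commutes with localization, so the non-integral locus of $I\subseteq J$ in $\mathbb A^{n+1}$ is $V(\overline I:J)$.
Let $d=n+1$, and let $(Z^d,W^d)$ be the pair in $\PP^d$ defined by $I$ and $J$.
The projections from $\mathbb A^{n+2}\setminus\{0\}$ to $\PP^d$ and to $\mathbb A^{n+1}$ are flat.
By \S\ref{ch_int}, the preimage of $N(Z^d,W^d)$ is $\big(V(\overline I:J)\times\mathbb A^1\big)\setminus\{0\}$.
Hence $N(Z^d,W^d)$ has dimension $d-h\ge0$.
Now apply Theorem \ref{thm_dim} to $\OO_{\PP^d}(1)$, with $q=d-h+1$ and with $q=d-h$.
\end{proof}

\end{document}
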